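\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{fct}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\let\epsilon\varepsilon
\let\emptyset\varnothing

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\decode}{\mathsf{decode}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\kaka}{{}^{\kappa}\kappa}
\newcommand{\dk}{\mathfrak d_\kappa}
\newcommand{\bk}{\mathfrak b_\kappa}
\newcommand{\dne}{\mathfrak d_\kappa({\neq^*})}
\newcommand{\bne}{\mathfrak b_\kappa({\neq^*})}
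\newcommand{\Mk}{\mathcal M_\kappa}
\newcommand{\fl}[2]{\lfloor #1\rfloor_{#2}}

\title{Eventual Difference and Domination at Successor Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\kappa$ a regular uncountable cardinal, the eventual difference number $\dne$ lies between the covering number of the $\kappa$-meagre ideal and the dominating number $\dk$. Matet and Shelah proved that it equals $\dk$ if $\kappa$ is a successor cardinal with $2^{<\kappa}=\kappa$, and asked whether it can be smaller than $\dk$ at a successor cardinal. We will show that it cannot: $\ZFC$ proves $\dne=\dk$ for every successor cardinal $\kappa$, successors of singular cardinals included. As an application, we recover part of the theory of Baire category in the degenerate case $2^{<\kappa}>\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

A basic result on the combinatorics of the reals says that the covering and uniformity numbers of the meagre ideal can be defined without topology. By work of Miller \cite{Mil82} and Bartoszy\'nski \cite{Bar87}, $\cov(\mathcal M)$ is the least size of a family in ${}^\omega\omega$ such that no function agrees infinitely often with all of its members, and $\non(\mathcal M)$ has the dual description. Guessing the values of a family of functions infinitely often is thus as hard as avoiding a family of meagre sets. It is consistently harder than escaping domination, since $\cov(\mathcal M)<\mathfrak d$ holds in the random model over a ground model with large $\mathfrak d$.

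The same notions make sense on the higher Baire space $\kaka$, for $\kappa$ regular and uncountable. Two functions $f,g\in\kaka$ are \emph{eventually different}, written $f\neq^*g$, if they agree at fewer than $\kappa$ points. The \emph{eventual difference number} and its dual are
\begin{align*}
\dne&=\min\{|\mathcal F|\mid \mathcal F\subseteq\kaka\text{ and }\forall g\in\kaka\ \exists f\in\mathcal F\ (f\neq^*g)\},\\
\bne&=\min\{|\mathcal F|\mid \mathcal F\subseteq\kaka\text{ and }\forall g\in\kaka\ \exists f\in\mathcal F\ \neg(f\neq^*g)\}.
\end{align*}
With $\Mk$ the $\kappa$-meagre ideal, one always has (see \cite[Observation~17]{BBFM18})
\[
\cov(\Mk)\leq\dne\leq\dk\qquad\text{and}\qquad\bk\leq\bne\leq\non(\Mk).
\]
If $\kappa$ is strongly inaccessible, the classical picture survives. Landver \cite{Lan92} showed that $\dne=\cov(\Mk)$, Blass, Hyttinen and Zhang \cite{BHZ} showed that $\bne=\non(\Mk)$, and Shelah \cite{She20} obtained the consistency of $\cov(\Mk)<\dk$ from a supercompact cardinal.

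Successor cardinals behave differently. Hyttinen \cite{Hyt06} proved that $\bne=\bk$ for every successor cardinal $\kappa$. Matet and Shelah \cite[Theorem~4.6]{MS04} proved the dual equality $\dne=\dk$, but only under the assumption $2^{<\kappa}=\kappa$. They asked the following in \cite[\S\,4]{MS04}.

\begin{qst}[Matet and Shelah]\label{qst:MS}
Is it consistent that $\kappa$ is a successor cardinal and $\dne<\dk$?
\end{qst}

The question reappears in the problem list of Khomskii, Laguzzi, L\"owe and Sharankou \cite[Question~3.8]{KLLS16} and in the work of Brendle, Brooke-Taylor, Friedman and Montoya \cite[Question~22]{BBFM18}, and it is stated as open in the survey of van der Vlugt \cite[\S\,2]{Vlu25}. To see the difficulty, let $\kappa=\lambda^+$. A bound on the value $f(\alpha)$ leaves $\lambda$ candidates for that value, and we have to commit to one of them. The usual remedy, which goes back to Bartoszy\'nski, is to guess a code for $\lambda$ values at once and to diagonalise. This needs $\kappa^\lambda=\kappa$. When $2^{<\kappa}>\kappa$ the codes are not available, and the lower bound $\cov(\Mk)$ is of no help either, as it drops to $\kappa^+$ \cite{Lan92}.

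We answer Question~\ref{qst:MS} in the negative, by showing that $\dne=\dk$ holds at \emph{every} successor cardinal. Table~\ref{tab:overview} places this among the other cases.

\begin{table}[ht]
\caption{Overview of the eventual difference number}\label{tab:overview}
\begin{tabular}{lll}
\toprule
$\kappa$ & $\dne$ versus $\dk$ & reference\\
\midrule
successor, $2^{<\kappa}=\kappa$ & equal & \cite{MS04}\\
successor, $2^{<\kappa}>\kappa$ & equal & Theorem~\ref{thm:main}\\
strongly inaccessible & consistently smaller & \cite{Lan92,She20}\\
weakly inaccessible, $2^{<\kappa}>\kappa$ & consistently smaller & Corollary~\ref{crl:limit}\\
\bottomrule
\end{tabular}
\end{table}

Our method resembles arguments in the study of singular product spaces by Hayashi and van der Vlugt \cite{HV26}, which does not treat eventual difference. Adapting an argument of Brendle \cite{Bre22}, they bound cofinality numbers from below in three steps \cite[\S\,6]{HV26}. Each member of a small family yields functions that say how long a block has to be, a function that escapes all of these determines the blocks, and a block that is long enough contains what is needed. We carry out similar steps $\kappa$ times in succession, with coarser blocks each time. The outcome is that every ordinal receives a finite set of markers, over which we have partial control. We then read an ordinal off the gaps between consecutive markers, in the spirit of \cite[\S\,4]{HV26}. To measure the gaps we use injections into $\lambda$, as in the computation of the bounding numbers in \cite[\S\,5]{HV26}.

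Three ingredients have earlier sources. Decreasing sequences of clubs, along which the last club point below a given ordinal has to stabilise, were used by Cummings and Shelah \cite{CS95} and by Raghavan and Shelah \cite{RS19}. Those arguments rely on the revised $\mathsf{GCH}$ and apply above $\beth_\omega$, whereas ours needs no covering property. Locating a position in a finite set as the place where an auxiliary function peaks is a familiar device in the construction of strong colourings, see \cite{Tod87,FR17}. The reduction from a bound to $\lambda$ candidates already underlies the results of \cite{Hyt06,MS04}.

\subsection{Overview of this paper}

In Section~\ref{sec:chains} we attach a finite set to each ordinal by means of a chain of clubs, and we construct chains that are adapted to fewer than $\dk$ given sets. In Section~\ref{sec:colourings} we decode these finite sets and obtain a colouring with $\kappa$ colours, each of which occurs on all of the given sets. Section~\ref{sec:difference} contains the answer to Question~\ref{qst:MS}, in a stronger form that allows partial functions. In Section~\ref{sec:category} we apply this to Baire category. Finally, Section~\ref{sec:limit} shows that the result does not extend to limit cardinals. Sections~\ref{sec:chains}--\ref{sec:difference} do not depend on any of the cited results.

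\subsection{Preliminaries}

From now on $\lambda$ is an infinite cardinal, regular or singular, and $\kappa=\lambda^+$. We make no assumptions on cardinal arithmetic. A union of at most $\lambda$ bounded subsets of $\kappa$ is bounded, and we will use this without comment. For each $\eta\in\kappa$ we fix an injection
\[
\sigma_\eta\colon\eta\to\lambda .
\]

For $f,g\in\kaka$ we write $f\leq^*g$ if $f(\alpha)\leq g(\alpha)$ for all but boundedly many $\alpha$, and $\dk$ is the least size of a $\leq^*$-cofinal subset of $\kaka$. Hence, if $\mathcal F\subseteq\kaka$ and $|\mathcal F|<\dk$, there is $h\in\kaka$ such that $\{\gamma\mid f(\gamma)<h(\gamma)\}$ is unbounded for each $f\in\mathcal F$. We say that such an $h$ \emph{escapes} $\mathcal F$.

By a \emph{club} we mean a closed unbounded subset of $\kappa$ that contains $0$. For a club $E$ and $\alpha\in\kappa$, let
\[
\fl\alpha E=\max(E\cap(\alpha+1)).
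\]
The \emph{$E$-block} of $\alpha$ is the interval consisting of all $\alpha'$ with $\fl{\alpha'}E=\fl\alpha E$. If $E'\subseteq E$ are clubs, then $\fl\alpha{E'}\leq\fl\alpha E$, and each $E$-block is contained in an $E'$-block. The following fact is standard.

\begin{fct}\label{fct:blocks}
Let $\mathcal F\subseteq\kaka$ with $|\mathcal F|<\dk$ and let $C$ be a club. Then there is a club $E\subseteq C$ such that for each $f\in\mathcal F$ there are unboundedly many $\gamma$ for which $[\gamma,f(\gamma))$ is contained in the $E$-block of $\gamma$.
\end{fct}
\begin{proof}
Let $h$ escape $\mathcal F$ and put $E=\{\delta\in C\mid\forall\gamma<\delta\ (h(\gamma)<\delta)\}$. If $f(\gamma)<h(\gamma)$, then the least element of $E$ above $\gamma$ exceeds $f(\gamma)$.
\end{proof}

\section{Chains of clubs}\label{sec:chains}

A single application of Fact~\ref{fct:blocks} gives long blocks, but tells us nothing about the position of a given set inside those blocks. We will therefore apply it repeatedly, and record for each ordinal the stages at which the left endpoint of its block moves.

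\subsection{Drop sets}

\begin{dfn}\label{dfn:chain}
A \emph{chain} is a sequence $\langle E_\xi\mid\xi\in\kappa\rangle$ of clubs such that $E_\xi\subseteq C_\xi$ for all $\xi$, where
\[
C_0=\kappa\qquad\text{and}\qquad C_\xi=\bigcap_{\zeta<\xi}E_\zeta\quad\text{for }\xi>0.
\]
Each $C_\xi$ is a club. The \emph{drop set} of $\alpha\in\kappa$ with respect to the chain is
\[
D(\alpha)=\{\xi\in\kappa\mid\fl\alpha{E_\xi}<\fl\alpha{C_\xi}\}.
\]
\end{dfn}

\begin{lmm}\label{lmm:drop}
Fix a chain and let $\alpha,\alpha',\xi\in\kappa$.
\begin{enumerate}[label=(\arabic*)]
\item\label{drop:finite} The set $D(\alpha)$ is finite.
\item\label{drop:tail} If $\alpha$ and $\alpha'$ lie in the same $E_\xi$-block, then $D(\alpha)\setminus(\xi+1)=D(\alpha')\setminus(\xi+1)$.
\end{enumerate}
\end{lmm}
\begin{proof}
\ref{drop:finite} If $\zeta<\eta$ and $\eta\in D(\alpha)$, then $C_\eta\subseteq E_\zeta$, so that $\fl\alpha{E_\eta}<\fl\alpha{C_\eta}\leq\fl\alpha{E_\zeta}$. Thus $\eta\mapsto\fl\alpha{E_\eta}$ is strictly decreasing on $D(\alpha)$, and $D(\alpha)$ must be finite.

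\ref{drop:tail} For $\eta>\xi$, both $C_\eta$ and $E_\eta$ are subsets of $E_\xi$. Hence $\alpha$ and $\alpha'$ lie in the same $C_\eta$-block and in the same $E_\eta$-block, and $\eta\in D(\alpha)$ if and only if $\eta\in D(\alpha')$.
\end{proof}

Next we collect the initial parts of drop sets that occur unboundedly often on a given set.

\begin{dfn}\label{dfn:patterns}
Fix a chain and an unbounded set $A\subseteq\kappa$. For $\xi\in\kappa$ and $s\in[\xi]^{<\omega}$, let
\[
A_{\xi,s}=\{\alpha\in A\mid D(\alpha)\cap\xi=s\},\qquad
S_\xi(A)=\{s\in[\xi]^{<\omega}\mid A_{\xi,s}\text{ is unbounded}\}.
\]
A finite set $t\subseteq\kappa$ is \emph{persistent} for $A$ if $t\in S_\eta(A)$ for every $\eta\in\kappa$ with $t\subseteq\eta$.
\end{dfn}

Note that $|S_\xi(A)|\leq\lambda$. Note also that the sets $D(\alpha)\cap\xi$, and therefore $A_{\xi,s}$ and $S_\xi(A)$, are determined by $\langle E_\zeta\mid\zeta<\xi\rangle$ alone.

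\begin{lmm}\label{lmm:patterns}
Fix a chain and an unbounded set $A\subseteq\kappa$.
\begin{enumerate}[label=(\arabic*)]
\item\label{pat:restr} If $\xi\leq\eta<\kappa$, then $S_\xi(A)=\{t\cap\xi\mid t\in S_\eta(A)\}$. In particular, each $S_\eta(A)$ is nonempty.
\item\label{pat:pers} For each $s\in S_\xi(A)$ there is a set $t$ that is persistent for $A$ and satisfies $t\cap\xi=s$.
\end{enumerate}
\end{lmm}
\begin{proof}
\ref{pat:restr} The set $A_{\xi,s}$ is the union of the sets $A_{\eta,t}$ for $t\in[\eta]^{<\omega}$ with $t\cap\xi=s$. There are at most $\lambda$ such $t$, so $A_{\xi,s}$ is unbounded if and only if one of the $A_{\eta,t}$ is. The last assertion follows because $S_0(A)=\{\emptyset\}$.

\ref{pat:pers} Suppose not. For each finite $t\subseteq\kappa$ with $t\cap\xi=s$, choose $\eta_t\in\kappa$ such that $t\subseteq\eta_t$ and $t\notin S_{\eta_t}(A)$. By closing off in $\omega$ steps, we find $\eta\in\kappa$ above $\xi$ such that $\eta_t<\eta$ whenever $t\in[\eta]^{<\omega}$ and $t\cap\xi=s$. By \ref{pat:restr} there is $t\in S_\eta(A)$ with $t\cap\xi=s$. Using \ref{pat:restr} once more, we get $t=t\cap\eta_t\in S_{\eta_t}(A)$, a contradiction.
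\end{proof}

\subsection{Adapted chains}

At stage $\xi$ we can arrange that a point of $A$ drops, but we have no say in what the later clubs do to that point. What we can ensure is that the later clubs do the \emph{same} thing to many points at once.

\begin{dfn}\label{dfn:adapted}
A chain is \emph{adapted} to an unbounded set $A\subseteq\kappa$ if for all $\xi,\beta\in\kappa$ there is a finite set $u\subseteq\kappa\setminus(\xi+1)$ such that
\[
\forall s\in S_\xi(A)\ \ \exists\alpha\in A\setminus\beta\ \ \big(D(\alpha)=s\cup\{\xi\}\cup u\big).
\]
\end{dfn}

\begin{thm}\label{thm:adapted}
Let $\mathcal A$ be a family of fewer than $\dk$ unbounded subsets of $\kappa$. Then there is a chain that is adapted to every $A\in\mathcal A$.
\end{thm}
\begin{proof}
We construct $E_\xi$ by recursion on $\xi$. At stage $\xi$ the club $C_\xi$ and the sets $A_{\xi,s}$ and $S_\xi(A)$ are already known. The proof has three parts:
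\begin{enumerate}[label=(\Roman*)]
\item define a function $f^A_\xi$ from each $A\in\mathcal A$,
\item define $E_\xi$ from these functions,
\item check that the finished chain is adapted.
\end{enumerate}

(I)\quad For $\gamma\in\kappa$, write $\gamma'$ for the least element of $C_\xi$ above $\gamma$. For $A\in\mathcal A$ let
\[
f^A_\xi(\gamma)=\sup\{\min(A_{\xi,s}\setminus\gamma')+1\mid s\in S_\xi(A)\}.
\]
Each $A_{\xi,s}$ in this formula is unbounded and $|S_\xi(A)|\leq\lambda$, hence $f^A_\xi\in\kaka$.

(II)\quad Let $E_\xi\subseteq C_\xi$ be the club that Fact~\ref{fct:blocks} provides for the family $\{f^A_\xi\mid A\in\mathcal A\}$.

(III)\quad Suppose that the whole chain has been constructed, and let $A\in\mathcal A$ and $\xi,\beta\in\kappa$. Choose $\gamma\geq\beta$ such that $[\gamma,f^A_\xi(\gamma))$ is contained in the $E_\xi$-block of $\gamma$, and put
\[
u=D(\gamma)\setminus(\xi+1).
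\]
This set is finite by Lemma~\ref{lmm:drop}\,\ref{drop:finite}. Given $s\in S_\xi(A)$, let $\alpha=\min(A_{\xi,s}\setminus\gamma')$, with $\gamma'$ as in (I). Then $\alpha\in A\setminus\beta$ and $D(\alpha)\cap\xi=s$. Since $\gamma<\gamma'\leq\alpha<f^A_\xi(\gamma)$, the ordinals $\alpha$ and $\gamma$ lie in the same $E_\xi$-block. Lemma~\ref{lmm:drop}\,\ref{drop:tail} therefore gives $D(\alpha)\setminus(\xi+1)=u$. Finally, $\gamma'\in C_\xi$, so
\[
\fl\alpha{E_\xi}=\fl\gamma{E_\xi}\leq\gamma<\gamma'\leq\fl\alpha{C_\xi},
\]
which means that $\xi\in D(\alpha)$. Altogether $D(\alpha)=s\cup\{\xi\}\cup u$.
\end{proof}

\begin{crl}\label{crl:persistent}
If a chain is adapted to $A$, then every $\xi\in\kappa$ belongs to a set that is persistent for $A$.
\end{crl}
\begin{proof}
Take any $s\in S_\xi(A)$. By Definition~\ref{dfn:adapted}, there are arbitrarily large $\alpha\in A$ with $D(\alpha)\cap(\xi+1)=s\cup\{\xi\}$. Hence $s\cup\{\xi\}\in S_{\xi+1}(A)$, and Lemma~\ref{lmm:patterns}\,\ref{pat:pers} applies.
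\end{proof}

\section{Colourings}\label{sec:colourings}

An adapted chain lets us plant any ordinal $\xi$ in the drop set of some element of $A$, between a part $s$ that we may select and a part $u$ that is imposed on us. In this section we show how $\xi$ can be recovered from $s\cup\{\xi\}\cup u$. The order of the quantifiers in Definition~\ref{dfn:adapted} is essential here, since we will select $s$ after we have seen $u$.

\begin{dfn}\label{dfn:decode}
Let $t\subseteq\kappa$ be finite.
\begin{enumerate}[label=(\arabic*)]
\item A \emph{gap} of $t$ is a pair $(\zeta,\eta)$ of consecutive elements $\zeta<\eta$ of $t$. Its \emph{weight} is $\sigma_\eta(\zeta)\in\lambda$.
\item We let $w(t)\in\lambda$ be the largest weight of a gap of $t$, with $w(t)=0$ if $t$ has no gaps.
\item If $t$ has exactly one gap $(\zeta,\eta)$ of weight $w(t)$, we let $\decode(t)=\eta$. Otherwise we let $\decode(t)=0$.
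\end{enumerate}
\end{dfn}

\begin{lmm}\label{lmm:decode}
Let $\xi\in\kappa$, and let $T$ be a family of $\lambda$ nonempty finite subsets of $\xi$ with pairwise distinct maxima, such that $w$ is constant on $T$. Then for every finite $u\subseteq\kappa\setminus(\xi+1)$ there is $s\in T$ with $\decode(s\cup\{\xi\}\cup u)=\xi$.
\end{lmm}
\begin{proof}
Let $\epsilon<\lambda$ be the larger of $w(\{\xi\}\cup u)$ and the value of $w$ on $T$. As $\lambda$ is an infinite cardinal, we have $|\epsilon+1|<\lambda$. The map $s\mapsto\sigma_\xi(\max s)$ is injective on $T$, so there is $s\in T$ with $\sigma_\xi(\max s)>\epsilon$. Apart from $(\max s,\xi)$, every gap of $s\cup\{\xi\}\cup u$ is a gap of $s$ or of $\{\xi\}\cup u$, and hence has weight at most $\epsilon$. Thus $(\max s,\xi)$ is the only gap of largest weight.
\end{proof}

\begin{thm}\label{thm:colouring}
Let $\mathcal A$ be a family of fewer than $\dk$ unbounded subsets of $\kappa$. Then there is $c\colon\kappa\to\kappa$ such that $\{\alpha\in A\mid c(\alpha)=i\}$ is unbounded for all $A\in\mathcal A$ and all $i\in\kappa$.
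\end{thm}
\begin{proof}
By Theorem~\ref{thm:adapted}, fix a chain that is adapted to every member of $\mathcal A$, and define
\[
c_0(\alpha)=\decode(D(\alpha)).
\]
Let $A\in\mathcal A$. We claim that every sufficiently large $\xi\in\kappa$ is a value of $c_0$ at unboundedly many points of $A$.

By Corollary~\ref{crl:persistent}, there are $\kappa$ nonempty sets with pairwise distinct maxima that are persistent for $A$. The function $w$ has at most $\lambda$ values, so it is constant on $\kappa$ of these sets. Let $T$ consist of $\lambda$ of the latter, and choose $\xi_A\in\kappa$ with $\bigcup T\subseteq\xi_A$.

Now let $\xi\geq\xi_A$ and $\beta\in\kappa$. Persistence gives $T\subseteq S_\xi(A)$. Let $u$ be as in Definition~\ref{dfn:adapted} for $\xi$ and $\beta$. By Lemma~\ref{lmm:decode} there is $s\in T$ with $\decode(s\cup\{\xi\}\cup u)=\xi$, and by the choice of $u$ there is $\alpha\in A\setminus\beta$ with $D(\alpha)=s\cup\{\xi\}\cup u$. Then $c_0(\alpha)=\xi$, which proves the claim.

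To finish, fix $\pi\colon\kappa\to\kappa$ that takes each value unboundedly often, and let $c=\pi\circ c_0$. Given $A\in\mathcal A$ and $i\in\kappa$, apply the claim to some $\xi\geq\xi_A$ with $\pi(\xi)=i$.
\end{proof}

\begin{rmk}
The only property of $\lambda$ used in Lemma~\ref{lmm:decode} is that it is an infinite cardinal. This is why successors of singular cardinals need no separate treatment.
\end{rmk}

\section{Eventual difference numbers}\label{sec:difference}

We can now return to the problem of choosing between $\lambda$ candidates. The colouring from Theorem~\ref{thm:colouring} makes the choice for us, and no sequences have to be coded. We state the result for partial functions, as this will be needed in Section~\ref{sec:category}.

\begin{thm}\label{thm:partial}
Let $\mathcal F$ be a family of fewer than $\dk$ partial functions from $\kappa$ to $\kappa$, each with unbounded domain. Then there is $g\in\kaka$ such that $\{\alpha\in\dom(f)\mid g(\alpha)=f(\alpha)\}$ is unbounded for every $f\in\mathcal F$.
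\end{thm}
\begin{proof}
For $f\in\mathcal F$ define $\bar f\in\kaka$ by $\bar f(\gamma)=f(\min(\dom(f)\setminus\gamma))$. Let $h$ escape $\{\bar f\mid f\in\mathcal F\}$. By enlarging its values, we may assume that $h$ is nondecreasing. If $\bar f(\gamma)<h(\gamma)$ and $\alpha=\min(\dom(f)\setminus\gamma)$, then $f(\alpha)<h(\gamma)\leq h(\alpha)$. Therefore
\[
U_f=\{\alpha\in\dom(f)\mid f(\alpha)<h(\alpha)\}
\]
is unbounded. The map $\alpha\mapsto\sigma_{h(\alpha)}(f(\alpha))$ sends $U_f$ into $\lambda$, so it has a constant value $i_f$ on some unbounded set $A_f\subseteq U_f$.

Let $c$ be given by Theorem~\ref{thm:colouring} for the family $\{A_f\mid f\in\mathcal F\}$, and define
\[
g(\alpha)=\begin{cases}
\sigma_{h(\alpha)}^{-1}(c(\alpha))&\text{if }c(\alpha)\in\ran(\sigma_{h(\alpha)}),\\
0&\text{otherwise.}
\end{cases}
\]
For each $f\in\mathcal F$ there are unboundedly many $\alpha\in A_f$ with $c(\alpha)=i_f$. At each of them we have $c(\alpha)=\sigma_{h(\alpha)}(f(\alpha))$, and hence $g(\alpha)=f(\alpha)$.
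\end{proof}

\begin{thm}\label{thm:main}
$\dne=\dk$ for every successor cardinal $\kappa$.
\end{thm}
\begin{proof}
If $\mathcal F\subseteq\kaka$ and $|\mathcal F|<\dk$, then the function $g$ from Theorem~\ref{thm:partial} is not eventually different from any member of $\mathcal F$. Thus $\dk\leq\dne$. Conversely, if $g\leq^*f$, then $g$ is eventually different from $\alpha\mapsto f(\alpha)+1$, so $\dne\leq\dk$.
\end{proof}

This answers Question~\ref{qst:MS}. Together with Hyttinen's theorem, it shows that at a successor cardinal eventual difference and domination always give the same pair of cardinal characteristics.

Our construction of $g$ uses $\kappa$ escaping functions, each chosen after the previous ones. We do not know whether a single one is enough.

\begin{qst}
Suppose that a cardinal-preserving forcing extension contains a function that escapes the ground model functions in $\kaka$. Must it contain a function that agrees with each of them at $\kappa$ points, even if $2^{<\kappa}>\kappa$?
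\end{qst}

\section{Category in the degenerate case}\label{sec:category}

We give $\kaka$ the bounded topology, and call a set \emph{$\kappa$-meagre} if it is a union of $\kappa$ nowhere dense sets. When $2^{<\kappa}>\kappa$, the space is covered by $\kappa^+$ such sets \cite{Lan92}. By Theorem~\ref{thm:main}, the Bartoszy\'nski--Miller equality $\cov(\Mk)=\dne$ then holds if and only if $\dk=\kappa^+$. In this section we show that, for $\kappa$-meagre sets defined by the failure to match patterns, a cover of size less than $\dk$ is only possible if more than $\kappa$ patterns are involved.

Let $\Fn_\kappa(\kappa,\kappa)$ be the set of partial functions from $\kappa$ to $\kappa$ of size less than $\kappa$.

\begin{dfn}
A set $P\subseteq\Fn_\kappa(\kappa,\kappa)$ is \emph{spread} if for every $\beta\in\kappa$ there is $p\in P$ with $\dom(p)\cap\beta=\emptyset$. A function $x\in\kaka$ \emph{matches} $P$ if for every $\beta\in\kappa$ there is $p\in P$ with $\dom(p)\cap\beta=\emptyset$ and $p\subseteq x$.
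\end{dfn}

This is a variant of the matching of chopped functions from \cite{BHZ}. If $P$ is spread, then for each $\beta$ the displayed requirement on $x$ defines an open dense set, so the functions that do not match $P$ form a $\kappa$-meagre set.

\begin{thm}\label{thm:matching}
Let $\mathcal P$ be a family of fewer than $\dk$ spread sets such that $|\bigcup\mathcal P|\leq\kappa$. Then some $x\in\kaka$ matches every $P\in\mathcal P$.
\end{thm}
\begin{proof}
We may assume that $\mathcal P$ is nonempty. List $\bigcup\mathcal P$ as $\{q_i\mid i\in\kappa\}$, allowing repetitions. For $P\in\mathcal P$ and $\gamma\in\kappa$, choose $f_P(\gamma)\in\kappa$ such that $[\gamma,f_P(\gamma))$ contains the domain of a member of $P$. Let $E$ be the club that Fact~\ref{fct:blocks} provides for these functions, and write $I_\delta$ for the $E$-block of $\delta\in E$. Then for each $P\in\mathcal P$ the set
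\[
X_P=\{\delta\in E\mid\exists p\in P\ (\dom(p)\subseteq I_\delta)\}
\]
is unbounded. Choose $e_P\colon X_P\to\kappa$ such that $q_{e_P(\delta)}\in P$ and $\dom(q_{e_P(\delta)})\subseteq I_\delta$ for all $\delta\in X_P$. By Theorem~\ref{thm:partial}, some $g\in\kaka$ agrees with each $e_P$ on an unbounded set.

The blocks are pairwise disjoint, so there is $x\in\kaka$ that extends $q_{g(\delta)}$ for every $\delta\in E$ with $\dom(q_{g(\delta)})\subseteq I_\delta$. Whenever $\delta\in X_P$ and $g(\delta)=e_P(\delta)$, the function $x$ extends a member of $P$ whose domain is disjoint from $\delta$. Hence $x$ matches $P$.
\end{proof}

For instance, the theorem applies to any family of fewer than $\dk$ spread sets of finite partial functions.

\begin{rmk}
Neither bound in Theorem~\ref{thm:matching} can be relaxed in $\ZFC$.
\begin{enumerate}[label=(\arabic*)]
\item For $f\in\kaka$, let $P_f$ consist of the restrictions of $f$ to singletons. Then $x$ matches $P_f$ if and only if $x$ is not eventually different from $f$. Thus there are $\dk$ spread sets, with union of size $\kappa$, that cannot be matched simultaneously.
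\item Suppose that $2^\lambda>\kappa$. Following Landver \cite{Lan92}, take $\kappa^+$ distinct sequences $v\in{}^\lambda2$, and let $P_v$ consist of the copies of $v$ on the intervals $[\lambda\alpha,\lambda\alpha+\lambda)$ for $\alpha\in\kappa$. Any $x$ shows at most $\kappa$ different sequences on these intervals, so it matches at most $\kappa$ of the sets $P_v$. If moreover $\dk>\kappa^+$, the theorem therefore fails with $|\bigcup\mathcal P|=\kappa^+$.
\end{enumerate}
\end{rmk}

\section{Limit cardinals}\label{sec:limit}

At a strongly inaccessible cardinal $\theta$, the analogue of Theorem~\ref{thm:main} may fail. Indeed, $\mathfrak d_\theta({\neq^*})=\cov(\mathcal M_\theta)$ for such $\theta$ by \cite{Lan92} (see \cite[\S\,3.1]{BBFM18} for a proof), and \cite{She20} gives, from a supercompact cardinal, a model with a strongly inaccessible $\theta$ and $\cov(\mathcal M_\theta)<\mathfrak d_\theta$. We close by checking that the failure carries over to the degenerate case. The argument is routine, and models for the degenerate case are obtained by adding reals in \cite[\S\,4]{BBFM18} and \cite{Bre22} as well.

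\begin{prp}\label{prp:ccc}
Let $\theta$ be a regular cardinal with $\theta^{\aleph_0}=\theta$. Then c.c.c.\ forcing does not increase $\mathfrak d_\theta({\neq^*})$ and does not change $\mathfrak d_\theta$.
\end{prp}
\begin{proof}
By the c.c.c., each name for an element of ${}^\theta\theta$ is forced to be bounded everywhere by a single ground model function. It follows that ground model dominating families remain dominating, and that a family of names for a dominating family yields a ground model dominating family that is no larger. Thus $\mathfrak d_\theta$ is unchanged.

In the ground model, fix a bijection $b\colon{}^\omega\theta\to\theta$ and a witness $\mathcal F$ for $\mathfrak d_\theta({\neq^*})$. For $f\in\mathcal F$ let $f^*(\alpha)=b(\langle f(\omega\alpha+n)\mid n\in\omega\rangle)$. Let $\dot g$ be a name for an element of ${}^\theta\theta$. By the c.c.c., there are $s_{\alpha,n}\in{}^\omega\theta$ such that $\dot g(\alpha)$ is forced to lie in $\{b(s_{\alpha,n})\mid n\in\omega\}$ for each $\alpha\in\theta$. Choose $f\in\mathcal F$ that is eventually different from the function $\omega\alpha+n\mapsto s_{\alpha,n}(n)$. For all large $\alpha$ and all $n$, the sequences $b^{-1}(f^*(\alpha))$ and $s_{\alpha,n}$ differ at $n$. Hence it is forced that $f^*\neq^*\dot g$, and $\{f^*\mid f\in\mathcal F\}$ shows that $\mathfrak d_\theta({\neq^*})\leq|\mathcal F|$ in the extension.
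\end{proof}

\begin{crl}\label{crl:limit}
Relative to a supercompact cardinal, it is consistent that $\theta$ is weakly inaccessible, $2^{<\theta}>\theta$ and $\mathfrak d_\theta({\neq^*})<\mathfrak d_\theta$.
\end{crl}
\begin{proof}
Add $\theta^+$ Cohen reals to the model of \cite{She20} and apply Proposition~\ref{prp:ccc}.
\end{proof}

\end{document}
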